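\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\by}{\mathbf{y}}
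\newcommand{\bv}{\mathbf{v}}

\title[Higher KdV equations as limits of pentagram maps]{Higher KdV equations as continuous limits of generalized pentagram maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\chi$-pentagram map acts on curves in $\RP^d$ by intersecting subspaces spanned by nearby points. Its continuous limit is usually the $(2,d+1)$-KdV equation. We determine, up to a constant factor in $m$, which $(m,d+1)$-KdV equations occur as such limits: all those with $2\leq m\leq\sqrt{d+1}$ occur, and no nontrivial one with $m\geq 14\sqrt d$ does. When $d$ exceeds a fixed polynomial in $m$, the parameters can be chosen to be integers. Thus flows of every order are discretized by pentagram-type maps on polygons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schwartz's pentagram map \cite{S} replaces a plane polygon by the polygon cut out by its shortest diagonals. It is integrable, and its continuous limit is the Boussinesq equation \cite{OST}. Several analogues in $\RP^d$ are known, among them the short-diagonal and dented maps of Khesin and Soloviev \cite{KS13,KS16}, the refactorization maps of Izosimov \cite{I}, and the long-diagonal maps of Izosimov and Khesin \cite{IK}. They all have the same continuous limit, the $(2,d+1)$-equation of the KdV hierarchy.

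Nackan and Speciel \cite{NS} introduced a general construction of this kind, the \emph{$\chi$-pentagram map}. Given a collection $\chi=\{S_1,\dots,S_r\}$ of finite subsets of $\R$, it sends a curve $\gamma$ to the curve
\begin{equation}\label{eq:map}
T^\chi_\e(\gamma)(x)=\bigcap_{i=1}^r\operatorname{span}\{\gamma(x+p\e):p\in S_i\}.
\end{equation}
Their Theorem~C says that if the expansion of \eqref{eq:map} in $\e$ has no linear term and a nonzero quadratic term, then the limit is again the $(2,d+1)$-KdV equation.

When more terms vanish, one may hope to obtain the $(m,d+1)$-equation with $m>2$. This question was raised in \cite{KS13,MB}. Mar\'i Beffa \cite{MB} realized the $(3,4)$- and $(3,5)$-equations. She conjectured that every $m\leq d$ can be reached with one subspace of dimension $m-1$ and $m-1$ hyperplanes. Nackan and Speciel found further realizations of the $(3,4)$-equation. They also argued heuristically against the conjecture, by comparing about $m^3/6$ constraints with $d^2$ parameters, and they expected realizations to exist when $m$ is small enough relative to $d$ \cite[Section~5.2]{NS}. We know of no published realization with $m\geq4$.

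We extend the theorem of Nackan and Speciel to flows of every order, and show that the cutoff lies at $m\asymp d^{1/2}$. Throughout, ``continuous limit'' has the same meaning as in \cite[Section~5.2]{NS}; see Definition~\ref{def:realize}.

\begin{theoremalph}[=\,Theorem~\ref{thm:exist}]
If $2\leq m\leq\sqrt{d+1}$, then the $(m,d+1)$-KdV equation is the continuous limit of a $\chi$-pentagram map given by $d$ hyperplanes.
\end{theoremalph}

The configuration is explicit. Its incidence equations are arranged to reproduce, at leading order, a recursion for the powers of the differential operator attached to the curve.

The range in Theorem~A is optimal up to a constant factor. In the next statement, the number of subspaces, their dimensions and their parameters are arbitrary. We exclude only the multiples of $d+1$, for which the flow is trivial.

\begin{theoremalph}[=\,Theorem~\ref{thm:obstruct}]
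If $d+1\nmid m$ and the $(m,d+1)$-KdV equation is the continuous limit of a $\chi$-pentagram map, then $m<14\sqrt d$.
\end{theoremalph}

So the proportion of the flows $m\leq d$ that can be realized tends to zero, and the cutoff is lower than the $d^{2/3}$ suggested by the parameter count. The proof compares the ranks of two Hessians, an idea borrowed from the work of Mignon and Ressayre on determinantal complexity \cite{MR}. We first modify both Hessians by a displacement operator in the spirit of \cite{KKM}.

The map \eqref{eq:map} makes sense on polygons when $\chi$ consists of integers. At the cost of a larger dimension, this too can be arranged.

\begin{theoremalph}[=\,Theorem~\ref{thm:integer}]
There is an absolute constant $C$ such that, for $m\geq2$ and $d\geq Cm^{16}$, the $(m,d+1)$-KdV equation is the continuous limit of a $\chi$-pentagram map with integer parameters.
\end{theoremalph}

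We do not determine the best constants in Theorems~A and~B, nor the best exponent in Theorem~C. We also make no claim that the maps constructed here are integrable.

\section{Background and notation}

Throughout, $n=d+1$ and $\cP_k$ is the space of real polynomials in $y$ of degree at most $k$. We put $e_t=y^t/t!$ and $t^{\underline k}=t(t-1)\cdots(t-k+1)$. For a finite set $S\subset\R$, let
\[
w_S(y)=\prod_{p\in S}(y-p),\qquad \pi_a(S)=\sum_{p\in S}p^a .
\]
We call the numbers $\pi_a(S)$ the \emph{moments} of $S$.

\subsection{The KdV hierarchy}

By a \emph{curve} we mean a smooth nondegenerate curve $\gamma:\R\to\RP^d$ with monodromy. Its normalized lift $\Gamma$ has Wronskian $\det(\Gamma,\dots,\Gamma^{(d)})=1$ and is annihilated by an operator
\[
L=\partial^n+u_{d-1}\partial^{d-1}+\dots+u_0
\]
with periodic coefficients. Every such operator comes from a curve. In particular, any nondegenerate germ extends to a curve: cut off its coefficients and extend them periodically.

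Let $Q_m=(L^{m/n})_+$ be the differential part of the pseudodifferential operator $L^{m/n}$. The commutator $[Q_m,L]$ has order at most $d-1$, and the \emph{$(m,d+1)$-KdV equation} is $dL/dt=[Q_m,L]$; see \cite{A}. It is induced by the evolution $d\Gamma/dt=Q_m\Gamma$, since
\begin{equation}\label{eq:induced}
(L+t[Q_m,L])(\Gamma+tQ_m\Gamma)=\cO(t^2).
\end{equation}

The following standard fact holds for any monic $L$ of order $n$, even with a $\partial^d$ term.

\begin{lemma}\label{lem:poly}
For $t\in\Z$, write $L^{t/n}=\sum_{k\geq0}\beta_k(t)\partial^{t-k}$. Then $\beta_k(t)$ is a polynomial in $t$ of degree at most $k$. Moreover, $\beta_0=1$ and $\beta_k(0)=0$ for $k\geq1$.
\end{lemma}
\begin{proof}
Write $L^{1/n}=\partial+\sum_{i\geq1}b_i\partial^{1-i}$. Multiplying $L^{t/n}$ by this operator gives
\[
\beta_k(t+1)-\beta_k(t)=\sum_{i+j+l=k,\ i\geq1}\beta_j(t)\binom{t-j}{l}b_i^{(l)} .
\]
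By induction, the right side is a polynomial of degree at most $k-1$.
\end{proof}

\subsection{The \texorpdfstring{$\chi$}{chi}-pentagram map}

A \emph{configuration} is a collection $\chi=\{S_1,\dots,S_r\}$ of subsets of $\R$ with $|S_i|=q_i+1$, where $1\leq q_i<d$ and $\sum_i(d-q_i)=d$. In particular $r\leq d$.

\begin{definition}\label{def:realize}
The configuration $\chi$ \emph{realizes} the $(m,d+1)$-KdV equation, or has it as its continuous limit, if there is a constant $c\neq0$ with the following property. For every curve and all small $\e>0$, the intersection \eqref{eq:map} is a point, and the normalized lift of $T_\e^\chi(\gamma)$ satisfies
\begin{equation}\label{eq:realize}
\Gamma_\e=\Gamma+c\,\e^mQ_m\Gamma+\cO(\e^{m+1}).
\end{equation}
\end{definition}

Let $I_i=\{f\in\cP_d:f|_{S_i}=0\}$, a space of dimension $d-q_i$. We call $\chi$ \emph{transversal} if
\[
\cP_d=\R\cdot1\oplus I_1\oplus\dots\oplus I_r .
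\]
In that case $\ell_0$ denotes the functional on $\cP_d$ that kills every $I_i$ and has $\ell_0(1)=1$. For $d$ hyperplanes, transversality says that $1,w_{S_1},\dots,w_{S_d}$ is a basis of $\cP_d$. It is not an additional hypothesis:

\begin{lemma}\label{lem:transversal}
Suppose that $\chi$ realizes the $(m,d+1)$-KdV equation, where $m\geq2$ and $n\nmid m$. Then $\chi$ is transversal, $\ell_0(y)=0$, and $m\leq d$.
\end{lemma}
\begin{proof}
Take $L=\partial^n$, $\Gamma=(e_0,\dots,e_d)$ and $x=0$. Identify $\cP_d^*$ with $\R^n$ by $\ell\mapsto(\e^t\ell(e_t))_{t=0}^d$. Then $\Gamma(p\e)$ is evaluation at $p$, and the $i$th subspace is the annihilator of $I_i$. Since the intersection is a point, the sum of the $I_i$ is direct. Its annihilator is spanned by a functional $\ell_0$ independent of $\e$. By \eqref{eq:realize}, $\ell_0(1)\neq0$ and $\ell_0(y^t)=0$ for $1\leq t\leq\min(d,m-1)$.

If $m>d$, then $\ell_0$ is proportional to evaluation at $0$. Since $w_{S_i}\in I_i$, every $S_i$ contains $0$. Thus $T^\chi_\e$ is the identity, and $Q_m$ kills $\ker L$ for every $L$. But for $L=\partial^n-1$ and $J=\lfloor m/n\rfloor$,
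\[
e^{-x}Q_me^x=\sum_{j=0}^J(-1)^j\binom{m/n}{j}=(-1)^J\binom{m/n-1}{J}\neq0 .\qedhere
\]
\end{proof}

When verifying \eqref{eq:realize}, we may ignore the normalization.

\begin{lemma}\label{lem:normalize}
Suppose that $T^\chi_\e(\gamma)$ has a lift $\Gamma+c\e^m(Q_m+f)\Gamma+\cO(\e^{m+1})$ that is smooth in $(x,\e)$, where $f$ is a scalar function. Then \eqref{eq:realize} holds.
\end{lemma}
\begin{proof}
The operator in \eqref{eq:induced} has no $\partial^d$ term. By Liouville's formula, the first variation of the Wronskian in the direction $Q_m\Gamma$ is therefore independent of $x$. This variation is a local expression in the $u_i$, and it vanishes on any interval where all $u_i$ vanish. Cutting off the $u_i$ away from a given point shows that it is always zero. Hence the given lift has Wronskian $1+nc\e^mf+\cO(\e^{m+1})$, and normalizing removes $f$.
\end{proof}

\section{Realization of the KdV equations}\label{sec:exist}

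\begin{theorem}\label{thm:exist}
Let $m\geq2$ and $d\geq m^2-1$. Then some configuration of $d$ hyperplanes realizes the $(m,d+1)$-KdV equation, with $c=1/m!$.
\end{theorem}

We first expand the incidence equations. We then derive a recursion for $Q_m$ with the same coefficients, and choose $\chi$ so that the two match.

\subsection{Geometry: Expansion of the incidence equations}

Fix a curve and a point $x$, and put
\[
\tau(y_0,\dots,y_d)=0!\,1!\cdots d!\;\frac{\det(\Gamma(x+y_0),\dots,\Gamma(x+y_d))}{\prod_{i<j}(y_j-y_i)} .
\]
The quotient is a determinant of divided differences of $\Gamma$. So $\tau$ is smooth and symmetric, and $\tau(z,\dots,z)=1$. The Taylor series of $\tau(y,y_1,\dots,y_d)/\tau(0,y_1,\dots,y_d)$ at the origin has the form
\[
1+\sum_{a\geq1,\ b\geq0}H_{ab}(\pi_1,\dots,\pi_b)\,y^a .
\]
Here $\pi_j=y_1^j+\dots+y_d^j$, and $H_{ab}$ is a polynomial that is homogeneous of degree $b$ when $\pi_j$ is given degree $j$. Set
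\[
H_\pi(y)=1+\sum_{a\geq1,\ a+b<m}\e^{a+b}H_{ab}(\pi)\,y^a .
\]
This involves only $\pi=(\pi_1,\dots,\pi_{m-2})$. We write $\pi_+(S)=(\pi_1(S),\dots,\pi_{m-2}(S))$. Functionals on $\cP_d$ are extended to smooth functions by taking the Taylor polynomial of degree $d$ at $0$.

\begin{lemma}\label{lem:incidence}
Let $\chi$ be a transversal configuration of hyperplanes. For small $\e$, the intersection \eqref{eq:map} is the point represented by
\begin{equation}\label{eq:lift}
\sum_{j=0}^d\ell_\e(y^j)\,\frac{\e^j}{j!}\,\Gamma^{(j)}(x),
\end{equation}
where $\ell_\e\in\cP_d^*$ is smooth in $(x,\e)$ and satisfies
\begin{equation}\label{eq:incidence}
\ell_\e(1)=1,\qquad \ell_\e(w_SH_{\pi_+(S)})=\cO(\e^m)\quad(S\in\chi).
\end{equation}
These conditions determine $\ell_\e$ up to $\cO(\e^m)$.
\end{lemma}
\begin{proof}
The vector \eqref{eq:lift} is $\ell_\e$ applied to $y\mapsto\Gamma(x+\e y)$. It lies in the hyperplane belonging to $S$ exactly when $\ell_\e$ kills $w_S(y)\tau(\e y,\e S)/\tau(0,\e S)$. Together with $\ell_\e(1)=1$, this is a square linear system with smooth coefficients. By transversality it is invertible at $\e=0$. Taylor's formula gives the remaining assertions.
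\end{proof}

\subsection{Algebra: A recursion for the powers of \texorpdfstring{$L$}{L}}

Put $\psi_k(t)=\beta_k(t)/t^{\underline k}$, with $\beta_k$ evaluated at the point $x$. For $k\geq1$, consider the $k$-dimensional spaces of rational functions
\[
\cF_k=\operatorname{span}\Big\{1,\frac1{t-1},\dots,\frac1{t-k+1}\Big\},\qquad
\cG_k=\operatorname{span}\Big\{\frac1t,\frac1{t-1},\dots,\frac1{t-k+1}\Big\}.
\]
By Lemma~\ref{lem:poly}, $\psi_0=1$ and $\psi_k\in\cF_k$ for $k\geq1$. Define
\[
(\Delta_k\psi)(t)=\frac{(t+n)^{\underline k}\,\psi(t+n)-t^{\underline k}\,\psi(t)}{t^{\underline k}} .
\]
The map $q(t)\mapsto q(t+n)-q(t)$ is a bijection from the polynomials of degree at most $k$ vanishing at $0$ onto the polynomials of degree less than $k$. Hence $\Delta_k:\cF_k\to\cG_k$ is an isomorphism.

\begin{lemma}\label{lem:recursion}
Let $\kappa_{ab}=H_{ab}(d,\dots,d)$. For $k\geq1$,
\begin{equation}\label{eq:recursion}
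\Delta_k\psi_k+\sum_{a\geq1,\ a+b\leq k}\kappa_{ab}\,\Delta_{k-b}\psi_{k-a-b}=0 .
\end{equation}
\end{lemma}
\begin{proof}
Write $L$ in the coordinate $y$ centred at $x$. The function $\kappa(y,z)=\tau(y,z,\dots,z)/\tau(0,z,\dots,z)$ has Taylor series $\sum\kappa_{ab}y^az^b$, where we set $\kappa_{00}=1$ and $\kappa_{0b}=0$ for $b>0$. For fixed $z$, the function $(y-z)^d\kappa(y,z)$ is a multiple of
\[
\det\big(\Gamma(x+y),\Gamma(x+z),\Gamma'(x+z),\dots,\Gamma^{(d-1)}(x+z)\big),
\]
so it lies in $\ker L$. Let $t=ns\geq k$ with $s$ an integer. By variation of constants,
\[
f(y)=\int_0^y\frac{(y-z)^d}{d!}\,\kappa(y,z)\,z^{t-k}\,dz\qquad\text{satisfies}\qquad Lf=\kappa(y,y)\,y^{t-k}.
\]
Apply $L^s$ to the last identity and evaluate at $0$. We have $(L^sy^{t-j})(0)=t!\,\psi_j(t)$ for $0\leq j\leq t$, while higher powers of $y$ contribute zero. Integrating the Taylor expansion term by term, we obtain
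\[
\sum_{a+b\leq k}\kappa_{ab}\,\frac{(t-k+b)!}{(t+n-k+b)!}\,(t+n)!\,\psi_{k-a-b}(t+n)=t!\sum_{a+b\leq k}\kappa_{ab}\,\psi_{k-a-b}(t).
\]
After division by $t!$ this is \eqref{eq:recursion}. It holds for infinitely many $t$, and so it is an identity of rational functions.
\end{proof}

\subsection{Construction of the configuration}

Let $N=m(m-1)$. Call a vector of polynomials $\theta(h)=(\theta_1(h),\dots,\theta_{m-2}(h))$ \emph{admissible} if each $\theta_a$ has leading term $dh^a$. For example, $\theta(h)=\pi_+(S+h)$ is admissible for any set $S$ with $d$ elements.

\begin{prop}\label{prop:design}
There is a list $\mathcal L$ of $N$ pairs $(v,h)$, with $v\in\Q[y]$ and $h\in\{1,\dots,m-1\}$, that depends only on $m$ and $d$ and has the following properties.
\begin{enumerate}
\item The polynomials $v$, together with $1$, form a basis of $\cP_N$.
\item Let $d\geq N$, let $\theta$ be admissible, and let $\chi$ be a transversal configuration of hyperplanes. Suppose that, for every curve,
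\begin{equation}\label{eq:design}
\ell_\e(vH_{\theta(h)})=\cO(\e^m)\qquad\text{for all }(v,h)\in\mathcal L.
\end{equation}
Then $\chi$ realizes the $(m,d+1)$-KdV equation with $c=1/m!$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\cF=\cF_{m-1}$ and $\cG=\cG_{m-1}$. For $1\leq j\leq m-1$, extend $\Delta_j|_{\cF_j}$ arbitrarily to an isomorphism $D_j:\cF\to\cG$ defined over $\Q$. In $\cG$ we use the basis displayed above. In $\cF$ we use the basis
\[
\phi_0=1,\qquad \phi_i=\frac1{t-i}-\frac1{m-i}\quad(1\leq i\leq m-2),
\]
so that the $\phi_0$-coordinate of a function is its value at $t=m$. Define vector-valued polynomials
\begin{gather*}
\by_k=\sum_{i=0}^{m-2}y^{m(i+1)-k}\phi_i\qquad(k\in\Z,\ k\leq m-1),\\
\bv_0=\by_0-\phi_0,\qquad \bv_h=\sum_{j=1}^h\frac{D_j\by_j}{(h-j)!}\qquad(1\leq h\leq m-1).
\end{gather*}
Note that $y\,\by_k=\by_{k-1}$. The list $\mathcal L$ consists of the coordinates of each $\bv_h$ with $h\geq1$, paired with $h$, and the coordinates of $\bv_0$, paired with $1$. The coordinates of $\by_0,\dots,\by_{m-1}$ are exactly $y,\dots,y^N$. Property (1) follows by triangularity.

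For (2), put $\Psi_k=\ell_\e(\by_k)\in\cF$. We claim that
\begin{equation}\label{eq:claim}
\Psi_k=\e^k\psi_k+\cO(\e^{k+1})\qquad(0\leq k\leq m-1).
\end{equation}
For $k=0$ this follows from \eqref{eq:design} for $\bv_0$. Let $k\geq1$, and assume \eqref{eq:claim} for the smaller indices. For any polynomial $g$,
\begin{equation}\label{eq:divided}
\sum_{h=1}^k\frac{(-1)^{k-h}}{(k-h)!}\,g(h)\,\bv_h=\sum_{j=1}^kg[j,k]\,D_j\by_j,\qquad
g[j,k]\coloneqq\sum_{h=j}^k\frac{(-1)^{k-h}g(h)}{(k-h)!\,(h-j)!}.
\end{equation}
The number $g[j,k]$ is the divided difference of $g$ at $j,j+1,\dots,k$. By admissibility, $g_{ab}(h)\coloneqq H_{ab}(\theta(h))$ has degree at most $b$, and its coefficient of $h^b$ is $\kappa_{ab}$. Thus $g_{ab}[j,k]$ is $0$ if $j<k-b$, and is $\kappa_{ab}$ if $j=k-b$.

Combine the equations $\ell_\e(\bv_hH_{\theta(h)})=\cO(\e^m)$ with the coefficients $(-1)^{k-h}/(k-h)!$. By \eqref{eq:divided},
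\[
D_k\Psi_k+\sum_{a\geq1,\ a+b<m}\ \sum_{j=\max(1,k-b)}^k\e^{a+b}\,g_{ab}[j,k]\,D_j\Psi_{j-a}=\cO(\e^m).
\]
If $j<a$, then $a+b>k$ and $\Psi_{j-a}=\cO(1)$, so the term is $\cO(\e^{k+1})$. If $j\geq a$, the term is $\cO(\e^{b+j})$ by induction. Hence only the terms with $j=k-b\geq a$ contribute at order $\e^k$, and
\[
D_k\Psi_k=-\e^k\sum_{a\geq1,\ a+b\leq k}\kappa_{ab}\,D_{k-b}\psi_{k-a-b}+\cO(\e^{k+1}).
\]
Since $\psi_{k-a-b}\in\cF_{k-b}$, we may replace $D_{k-b}$ by $\Delta_{k-b}$. By Lemma~\ref{lem:recursion}, the right side is $\e^kD_k\psi_k+\cO(\e^{k+1})$. This proves \eqref{eq:claim}.

The $\phi_0$-coordinate of \eqref{eq:claim} reads $\ell_\e(y^{m-k})=\e^k\beta_k(m)/m^{\underline k}+\cO(\e^{k+1})$. The lift \eqref{eq:lift} is therefore
\[
\Gamma+\frac{\e^m}{m!}\sum_{k=0}^{m-1}\beta_k(m)\,\Gamma^{(m-k)}+\cO(\e^{m+1})
=\Gamma+\frac{\e^m}{m!}\big(Q_m-\beta_m(m)\big)\Gamma+\cO(\e^{m+1}),
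\]
and Lemma~\ref{lem:normalize} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The hypothesis says that $N\leq d-m+1$. Put $w_h(y)=\prod_{j=1}^d(y-j-h)$, and consider the polynomials
\[
w_h\quad(1\leq h\leq m-1),\qquad w_h+\eta v\quad((v,h)\in\mathcal L),\qquad w_1+\eta y^j\quad(N<j\leq d-m+1).
\]
There are $d$ of them. For a small fixed $\eta\neq0$, each has $d$ distinct real roots. Let $\chi$ consist of their root sets.

Together with $1$, these polynomials span a space containing $\cP_{d-m+1}$. The iterated differences of $w_1,\dots,w_{m-1}$ have degrees $d,d-1,\dots,d-m+2$. So the space is all of $\cP_d$, and $\chi$ is transversal.

Adding a polynomial of degree at most $d-m+1$ to $w_h$ does not change the first $m-2$ moments of its roots. Thus the root sets of $w_h$ and $w_h+\eta v$ both have $\pi_+=\theta(h)$, where $\theta(h)=\pi_+(\{1,\dots,d\}+h)$. Subtracting the corresponding equations \eqref{eq:incidence} gives \eqref{eq:design}.
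\end{proof}

\begin{remark}
The constraints counted in \cite[Section~5.2]{NS} express the vanishing of the terms of order less than $m$. They can be satisfied even for $m=d$. Let $w=w_S$ with $|S|=d$ and $0\notin S$, and take the root sets of $w,w+\eta y,\dots,w+\eta y^{d-1}$. The same subtraction gives $\ell_\e(y^jH_{\pi_+(S)})=\cO(\e^{d-j+1})$ for $1\leq j<d$. By descending induction, $\ell_\e(y^j)=\cO(\e^{d-j})$. So $\Gamma_\e=\Gamma+\cO(\e^d)$, and the term of order $d$ is nonzero because $\ell_0(y^d)=-w(0)$. Any obstruction must therefore use the specific form of $Q_m$.
\end{remark}

\section{Obstruction for the higher KdV equations}

\begin{theorem}\label{thm:obstruct}
If $n\nmid m$ and some configuration realizes the $(m,d+1)$-KdV equation, then $d>m^2/196$.
\end{theorem}

Fix such a configuration $\chi$. Lemma~\ref{lem:transversal} gives $d\geq m$, which proves the theorem for $m<196$. From now on we assume that $196\leq m\leq d$.

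We test \eqref{eq:realize} on perturbations of the rational normal curve. For $k\geq1$, let $\cA_k$ be the space of linear operators on $\R[y]$ of the form
\[
Ae_t=P(t)\,e_{t+k},\qquad P\text{ a polynomial of degree less than }k.
\]
We call $k$ the \emph{weight} and $P$ the \emph{symbol} of $A$. The operators $yA$ and $Ay$ lie in $\cA_{k+1}$, with respective symbols
\begin{equation}\label{eq:symbols}
(t+k+1)P(t)\qquad\text{and}\qquad(t+1)P(t+1).
\end{equation}

For $A\in\cA\coloneqq\bigoplus_{k=1}^{m-1}\cA_k$, the germ $\Gamma^A=((1+A)e_0,\dots,(1+A)e_d)$ is nondegenerate at $y=0$. Let $L_A$ be the monic operator of order $n$ that annihilates it, and define the polynomial function
\[
F(A)=\big((L_A^{m/n})_+(1+A)e_1\big)(0).
\]
The lift $\Gamma^A$ need not be normalized. This does no harm, because multiplying a lift by a function conjugates both $L$ and $(L^{m/n})_+$ by that function.

For a bilinear form $\cB$ on $\cA$, define a bilinear form on $\bigoplus_{k=1}^{m-4}\cA_k$ by
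\[
\nabla\cB(A,A')=\cB(yAy,A')-\cB(yA,yA')-\cB(Ay,A'y)+\cB(A,yA'y).
\]
The operation $\nabla$ commutes with transposition. Let $\Phi$ be the Hessian of $F$ at $0$, and let $\nabla\Phi_{k,k'}$ be the restriction of $\nabla\Phi$ to $\cA_k\times\cA_{k'}$. We bound the total rank of these blocks from above using $\chi$, and from below using the formula for $Q_m$.

\subsection{Geometry: An upper bound for the rank}

\begin{prop}\label{prop:upper}
We have $\sum_{k+k'=m-3}\operatorname{rank}\nabla\Phi_{k,k'}\leq8d$.
\end{prop}
\begin{proof}
Consider the following linear system for a functional $\ell_A\in\cP_d^*$ and signed measures $\mu_{i,A}$ on $S_i$:
\begin{equation}\label{eq:measures}
\ell_A(1)=1,\qquad \mu_{i,A}((1+A)f)=\ell_A(f)\quad(f\in\cP_d,\ 1\leq i\leq r).
\end{equation}
It has $rn+1$ equations and as many unknowns. By transversality it is invertible at $A=0$, so its solution is analytic near $A=0$.

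For $A=\sum A_k$, put $A(\e)=\sum\e^kA_k$. Then $((1+A)e_t)(\e y)=\e^t((1+A(\e))e_t)(y)$. So the point \eqref{eq:map} for $\Gamma^A$ at $0$ is represented by $(\e^t\ell_{A(\e)}(e_t))_{t=0}^d$. Comparing the ratio of its coordinates $t=1$ and $t=0$ with \eqref{eq:realize}, we get
\[
\ell_{A(\e)}(y)=c\,\e^{m-1}F(A)+\cO(\e^m).
\]
Let $\cB$ be the Hessian of $A\mapsto\ell_A(y)$ at $0$. On $\cA_k\times\cA_{k'}$ it vanishes if $k+k'<m-1$, and it equals $c\Phi$ if $k+k'=m-1$. Hence $\nabla\cB$ is block triangular, with the blocks $c\nabla\Phi_{k,k'}$ along the antidiagonal $k+k'=m-3$. It suffices to prove that $\operatorname{rank}\nabla\cB\leq8d$.

Since $\ell_0(y)=0$, we can write $y=\sum f_i$ with $f_i\in I_i$. As $f_i$ vanishes on $S_i$, \eqref{eq:measures} gives $\ell_A(y)=\sum_i\mu_{i,A}(Af_i)$. Denote the parts of $\ell_A$ and $\mu_{i,A}$ that are linear in $A$ by a dot. Then $\cB=\cC+\cC^\top$, where
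\[
\cC(A,B)=\sum_i\dot\mu_{i,A}(Bf_i).
\]
Let $R_ig$ be the remainder of $g$ modulo $w_{S_i}$. A measure on $S_i$ takes the same value on $g$ and $R_ig$. Linearizing \eqref{eq:measures} and applying it to $f=R_iBf_i$, we find
\[
\cC(A,B)=\dot\ell_A\Big(\sum_iR_iBf_i\Big)-\sum_i\mu_{i,0}(AR_iBf_i).
\]
Impose on $B$ the conditions
\begin{equation}\label{eq:conditions}
\sum_iR_iBf_i=0,\qquad \deg R_iBf_i<q_i\quad(1\leq i\leq r).
\end{equation}
The sum lies in $\cP_{d-1}$, so these are at most $d+r\leq2d$ linear conditions. They imply $R_iyBf_i=yR_iBf_i$, and therefore $\cC(Ay,B)=\cC(A,yB)$ for all $A$. Consequently $\nabla\cC(\,\cdot\,,A')=0$ whenever both $B=A'$ and $B=A'y$ satisfy \eqref{eq:conditions}. Thus $\nabla\cC$ has rank at most $4d$, and $\nabla\cB$ has rank at most $8d$.
\end{proof}

\subsection{Algebra: A lower bound for the rank}

A sum of a polynomial over $0\leq a<\rho$, or over $0\leq a<b<\rho$, is a polynomial in the nonnegative integer $\rho$. We use this polynomial to define the sum at
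\[
\rho=1-m/n .
\]

\begin{lemma}\label{lem:hessian}
Let $A\in\cA_k$ and $A'\in\cA_{k'}$ have symbols $P$ and $P'$, where $k+k'=m-1$. (The prime is not a derivative.) Then
\begin{equation}\label{eq:hessian}
\Phi(A,A')=\sum_{0\leq a<b<\rho}\big[P'(1+na)P(1+k'+nb)+P(1+na)P'(1+k+nb)\big].
\end{equation}
\end{lemma}
\begin{proof}
Let pseudodifferential operators with coefficients in $\R[[y]]$ act on formal series $\sum_{t\geq t_0}c_te_t$, with $t\in\Z$, by $\partial e_t=e_{t-1}$ and $ye_t=(t+1)e_{t+1}$. For a polynomial $f$, the coefficient of $e_0$ in $Mf$ is $(M_+f)(0)$. We identify $A$ with $\partial^{-k}P(y\partial)$, which has negative order, and likewise $A'$.

Put $X=\alpha A+\alpha'A'$ and work modulo $\alpha^2$ and $\alpha'^2$. Since $k+k'<n$, the operator
\[
\partial^n(1+X)^{-1}=\partial^n\big(1-\alpha A-\alpha'A'+\alpha\alpha'(AA'+A'A)\big)
\]
is a monic differential operator of order $n$. It annihilates the functions in $(1+X)\cP_d$, so it equals $L_X$. Therefore $F(X)$ is the coefficient of $e_0$ in $L_X^{m/n-1}\partial^ne_1=L_X^{-\rho}e_{1-n}$.

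For an integer $\sigma\geq0$, we have $L_X^{-\sigma}e_{1-n}=((1+X)\partial^{-n})^\sigma e_{1-n}$. Its $\alpha\alpha'$ term is obtained by choosing one factor for $A$ and another for $A'$. That term equals $e_{m-n+n\sigma}$ times the right side of \eqref{eq:hessian}, with $\sigma$ in place of $\rho$. By Lemma~\ref{lem:poly}, the coefficient of $e_{m-n+n\sigma}$ in $L_X^{-\sigma}e_{1-n}$ is a polynomial in $\sigma\in\frac1n\Z$. We may therefore set $\sigma=\rho$.
\end{proof}

Now let $k+k'=m-3$. We substitute \eqref{eq:symbols} into \eqref{eq:hessian}, combining the first two and the last two terms in the definition of $\nabla$. The result is
\begin{equation}\label{eq:nabla}
\begin{split}
\nabla\Phi(A,A')=n\sum_{0\leq a<b<\rho}(b-a)\big[\,&(m+nb)\,P'(1+na)\,P(k'+2+nb)\\
-\,&(2+na)\,P'(2+na)\,P(k'+3+nb)\\
+\,&(m+nb)\,P(1+na)\,P'(k+2+nb)\\
-\,&(2+na)\,P(2+na)\,P'(k+3+nb)\,\big].
\end{split}
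\end{equation}
Thus $P$ is evaluated along four arithmetic progressions. The next lemma limits the cancellation between them.

\begin{lemma}\label{lem:zero}
Let $\nu$ range over four distinct integers in an interval of length less than $n/2$. Let $g_\nu$ be polynomials of degree less than $K$, not all zero. Then the functional
\[
P\longmapsto\sum_\nu\sum_{0\leq a<\rho}g_\nu(a)P(\nu+na)
\]
is nonzero on the polynomials of degree less than $7K$.
\end{lemma}
\begin{proof}
The values of the functional on the polynomials $t^j/j!$ are the Taylor coefficients at $0$ of
\[
E(z)=\sum_\nu e^{\nu z}\,g_\nu\Big(\frac1n\frac{d}{dz}\Big)\frac{e^{n\rho z}-1}{e^{nz}-1}.
\]
Indeed, this is clear if $\rho$ is a nonnegative integer, and each coefficient is polynomial in $\rho$.

We first show that $E\not\equiv0$. Let $j$ be the largest degree of a $g_\nu$, and let $c_\nu$ be the coefficient of $a^j$ in $g_\nu$. At a point where $\zeta=e^z$ is an $n$th root of unity, the coefficient of the pole of order $j+1$ is a nonzero constant times $(\zeta^{-m}-1)\sum c_\nu\zeta^\nu$. Suppose that this vanishes for every such $\zeta$. Then $c_\nu$, extended by zero to $\Z/n$, is invariant under translation by $m$. Its support therefore contains a coset of a nontrivial subgroup of $\Z/n$. No such coset fits in an interval of length less than $n/2$, a contradiction.

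It follows that $(e^{nz}-1)^KE(z)$ is a nonzero combination of the exponentials $e^{(\nu+ni)z}$ and $e^{(\nu+n\rho+ni)z}$ with $0\leq i<K$. There are at most $8K$ of these. By the Vandermonde determinant, the combination vanishes at $0$ to order less than $8K$. So $E$ vanishes to order less than $7K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruct}]
Put $\delta=\lfloor(m-2)/14\rfloor-3$. Let $\delta\leq k'\leq m/2-2$ and $k=m-3-k'$. Then $k\geq m/2-1\geq7(\delta+3)$, and $k>k'$.

Fix a nonzero symbol $P'$ of degree less than $\delta$. In each line of \eqref{eq:nabla}, first sum over the index that does not occur in the argument of $P$. As a functional of $P$, the result has the form in Lemma~\ref{lem:zero}, with $\nu\in\{1,2,k'+2,k'+3\}$ and $K=\delta+3$. The four integers lie in an interval of length $k'+2<n/2$. The polynomial
\[
g_{k'+2}(b)=n(m+nb)\sum_{0\leq a<b}(b-a)P'(1+na)
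\]
is nonzero, since the second difference of the sum is $P'(1+n(b+1))$. Hence $\nabla\Phi(A,A')\neq0$ for some $A\in\cA_k$. This shows that $\nabla\Phi_{k,k'}$ has rank at least $\delta$, and so does its transpose $\nabla\Phi_{k',k}$.

There are $\lfloor m/2\rfloor-1-\delta\geq3m/7$ choices of $k'$, and $\delta\geq(m-58)/14$. Proposition~\ref{prop:upper} now gives
\[
8d\geq2\cdot\frac{3m}{7}\cdot\frac{m-58}{14}>\frac{2m^2}{49},
\]
where the last inequality holds because $m>174$.
\end{proof}

\section{Realization by maps on polygons}

\begin{theorem}\label{thm:integer}
There is an absolute constant $C$ such that, for $m\geq2$ and $d\geq Cm^{16}$, the $(m,d+1)$-KdV equation is realized by a configuration of $d$ hyperplanes with all $S_i\subset\Z$.
\end{theorem}

Rescaling $\chi$ only rescales $\e$, so it suffices to find rational parameters. The difficulty is that the polynomials $w_h+\eta v$ of Section~\ref{sec:exist} need not split over $\Q$. We replace them by split polynomials whose highest and lowest coefficients are prescribed.

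In this section $K=N+m-1=m^2-1$. For $S\subset\Q^*$, put $\pi_-(S)=(\pi_{-1}(S),\dots,\pi_{-K}(S))$. Since
\begin{equation}\label{eq:log}
\log\frac{w_S(y)}{w_S(0)}=-\sum_{a\geq1}\frac{\pi_{-a}(S)}{a}\,y^a,
\end{equation}
the vector $\pi_-(S)$ is equivalent to the class of $w_S$ modulo $y^{K+1}$, up to a scalar. We use \eqref{eq:log} to define $\pi_-(g)$ for any polynomial $g$ with $g(0)\neq0$.

\subsection{Sets with prescribed moments}

For a finite set $\Sigma$ of places of $\Q$, we give $\Q$ the topology induced from $\prod_{v\in\Sigma}\Q_v$. The words ``small'' and ``large'' refer to all places of $\Sigma$ at once. By weak approximation, there are arbitrarily large rationals, and nonempty open subsets of $\Q^k$ are Zariski dense.

We use two theorems of Wooley \cite[Theorems~1.1 and~9.1]{W}, both for $k\geq3$.
\begin{itemize}
\item[(W1)] If $s\geq k(k+1)$, then the integral of $\big|\sum_{1\leq z\leq B}e^{2\pi i(\alpha_1z+\dots+\alpha_kz^k)}\big|^{2s}$ over $[0,1]^k$ is $\cO(B^{2s-k(k+1)/2+\delta})$ for every $\delta>0$.
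\item[(W2)] Let $s\geq2k^2+2k+1$, and let $c_{aj}$ be nonzero integers. Suppose that the system $\sum_{j=1}^sc_{aj}z_j^a=0$ $(1\leq a\leq k)$ has nonsingular solutions over $\R$ and over every $\Q_p$. Then the number of its integer solutions with all $|z_j|\leq B$ is asymptotic to a positive multiple of $B^{s-k(k+1)/2}$.
\end{itemize}
They give the following rational version of the Hilbert--Kamke theorem.

\begin{lemma}\label{lem:moments}
Let $k\geq3$ and $s\geq2k^2+2k+2$. There are a finite set of places $\Sigma$ and a nonempty open set $\Omega\subset\Q^k$ with the following property. For every $\omega\in\Omega$ and every finite $E\subset\Q$, some set of $s$ nonzero rationals has moments $\pi_a=\omega_a$ for $1\leq a\leq k$, and has no element and no ratio of two distinct elements in $E$.
\end{lemma}
\begin{proof}
Consider the system $z_1^a+\dots+z_s^a=\omega_az_0^a$ for $1\leq a\leq k$. By Weil's bound for exponential sums, the system obtained by setting $z_0=0$ has $p^{s-k}+\cO(p^{s/2})$ solutions modulo a prime $p>k$. Only $\cO(p^{k-1})$ of them have fewer than $k$ distinct coordinates, and the others are nonsingular. By Hensel's lemma, for all large $p$ there is a nonsingular $p$-adic solution with $z_0=0$, whatever $\omega$ is.

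Let $\Sigma$ consist of the remaining primes and the real place. Let $\Omega$ be a small neighbourhood of the moment vector of $\{1,\dots,s\}$. For $\omega\in\Omega$, all $\omega_a$ are nonzero, and the inverse function theorem gives nonsingular solutions at the places of $\Sigma$. By (W2), the number of integer solutions of size at most $B$ has order $B^{s+1-k(k+1)/2}$. The quadratic equation shows that every nonzero solution has $z_0\neq0$.

We discard the solutions with $z_i=\lambda z_j$ for some $\lambda\in E\cup\{0,1\}$, $i\geq1$ and $j\neq i$. To count them, fix $z_0$ and two other variables, including those in the relation. This can be done in $\cO(B^2)$ ways. By orthogonality and (W1), the other $s-2$ variables have $\cO(B^{s-2-k(k+1)/2+1/2})$ possibilities. So for large $B$ some solution remains, and we take $\{z_1/z_0,\dots,z_s/z_0\}$.
\end{proof}

By passing to reciprocals, we may use the lemma with $k=K$ to prescribe $\pi_-$.

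\subsection{Switches}

A \emph{signed set} $\Theta$ is a pair of disjoint finite sets $\Theta^\pm\subset\Q$. Its moments are $\pi_a(\Theta)=\pi_a(\Theta^+)-\pi_a(\Theta^-)$. A \emph{switch} is a signed set of nonzero rationals with $\pi_a=0$ for $-K\leq a\leq0$. Its \emph{size} is $|\Theta^+|=|\Theta^-|$. A switch is \emph{balanced} if also $\pi_+=0$.

For each $i\geq0$, fix a signed set $\Theta_i$ with $\cO(i^2+1)$ points, such that $\pi_a(\Theta_i)=0$ for $0\leq a<i$ and $\pi_i(\Theta_i)\neq0$. These are solutions of the Prouhet--Tarry--Escott problem. For $i=0$, take a single point. For $i\geq1$, apply Lemma~\ref{lem:moments} with $k=\max(i,3)$ to two vectors that differ only in the $i$th coordinate.

As a function of $z$, the moment $\pi_a(\Theta_i+z)$ is zero for $0\leq a<i$. It is a polynomial of exact degree $a-i$ for $a\geq i$, and a nonzero rational function for $a<0$. Let $\Xi_{i,j}(z,z')$ consist of the ratios $(p+z)/(p'+z')$ with $p\in\Theta_i$ and $p'\in\Theta_j$, each carrying the product of the two signs. For generic $z,z'$ these ratios are distinct and nonzero, and
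\[
\pi_a(\Xi_{i,j}(z,z'))=\pi_a(\Theta_i+z)\,\pi_{-a}(\Theta_j+z').
\]
This vanishes for $-j<a<i$, and is generically nonzero for $a=i$ and $a=-j$ when $i,j\geq1$.

\begin{lemma}\label{lem:switch}
There is an integer $s_1=\cO(m^7)$, depending only on $m$, such that every vector in $\Q^{m-2}$ is $\pi_+$ of a switch of size $s_1$. For any $\Sigma$, the points of the switch can be taken arbitrarily large.
\end{lemma}
\begin{proof}
For $1\leq b\leq m-2$, fix a generic $z'$. Take the union of the four signed sets $\Xi_{b-1,K+1}(z_l,z')$, $1\leq l\leq4$, with alternating signs. It has $\cO(m^6)$ points, and its moments vanish for $-K\leq a<b$. Its moment $\pi_b$ is a nonzero constant times $z_1-z_2+z_3-z_4$. We can prescribe this combination while keeping the $z_l$ large and otherwise generic, which makes all the points large and distinct. Use such pieces to correct $\pi_1,\dots,\pi_{m-2}$ in turn.
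\end{proof}

The next lemma will provide transversality. It uses the theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}, in the following form: on a reduced irreducible complex projective curve of degree $s$, the hypersurfaces of any degree $J\geq s$ cut out a complete linear system.

\begin{lemma}\label{lem:complete}
There is an integer $s_2=\cO(m^8)$ with the following property. For every $J\geq s_2$, there is a finite family $\cU$ of subsets of $\Q^*$, all of cardinality $D=Js_2$ and all with the same $\pi_+$ and $\pi_-$. The span of the $w_U$, $U\in\cU$, contains $y^{K+1}\cP_{D-K-m}$. It also contains a polynomial that is divisible by $y^{K+1}$ and has the same coefficients of $y^D,\dots,y^{D-m+2}$ as the $w_U$.
\end{lemma}
\begin{proof}
Let $X$ be the curve obtained from $\CC\mathbb P^1$ by replacing its local rings at $0$ and $\infty$ by $\CC+\mathfrak m_0^{K+1}$ and $\CC+\mathfrak m_\infty^{m-1}$. Its arithmetic genus is $K+m-2$. By \eqref{eq:log} and its analogue at infinity, a balanced switch $\Theta$ defines a morphism $f_\Theta=w_{\Theta^+}/w_{\Theta^-}:X\to\CC\mathbb P^1$. We find $\cO(m^2)$ balanced switches, each of size $\cO(m^6)$, whose morphisms separate the points and tangent vectors of $X$.

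\emph{Tangent vectors at $0$ and $\infty$.} For generic $\Theta=\Xi_{i,j}$ with $i\geq m-1$ and $j\geq K+1$, the function $f_\Theta-f_\Theta(0)$ has order exactly $j$ at $0$, and $f_\Theta-1$ has order exactly $i$ at $\infty$. One such switch for each $j\in[K+1,2K+1]$ and one for each $i\in[m-1,2m-3]$ span the two cotangent spaces.

\emph{The pair $0,\infty$.} Translate $\Theta_{m-1}$ so that it contains $0$, and delete that point. The resulting signed set has $\pi_+=0$ and $\pi_0=\pm1$. Its ratios with $\Theta_{K+1}+z'$ form a balanced switch $\Theta$ for generic $z'$. We have $f_\Theta(\infty)=1$, whereas $f_\Theta(0)=\prod_{p'\in\Theta_{K+1}}(p'+z')^{\pm1}$ is generically different from $1$.

\emph{The remaining points.} Let $f$ come from a balanced switch $\Xi_{m-1,K+1}$ with positive points. Its rescalings $f(\lambda y)$, $\lambda\in\Q^*$, also come from balanced switches. Let $y_1\in\CC^*$ and $y_2\neq y_1$. Then $f(\lambda y_1)$ and $f(\lambda y_2)$ are different functions of $\lambda$, because $f$ is nonconstant and its set of zeros has no multiplicative symmetry. So all but finitely many rescalings separate $y_1$ from $y_2$ and are unramified at $y_1$. The pairs $(y_1,y_2)$ not separated by $f$ form a set of dimension at most one. A second rescaling reduces it to a finite set. A third separates the remaining pairs and is unramified at the critical points of $f$ in $\CC^*$.

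The product of these morphisms, followed by the Segre map, is a closed embedding of $X$. Its degree $s_2$ is the sum of the sizes of the switches. Take $J$ copies of each switch, and form all products with one factor $w_{\Theta^+}$ or $w_{\Theta^-}$ from each copy. By \cite{GLP} and Riemann--Roch, these products span a space of dimension at least $D+1-(K+m-2)$. Rescale the copies independently by generic rationals. This makes them disjoint and does not decrease the dimension.

Let $\cU$ consist of the root sets of the resulting products. All $w_U$ are proportional modulo $y^{K+1}$, and they have the same $m-1$ highest coefficients. Proportionality at the two ends amounts to $K+m-2$ independent linear conditions on $\cP_D$. By the dimension bound, the $w_U$ span the whole space defined by these conditions.
\end{proof}

\subsection{Construction of the integer configuration}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
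Put $s=2K^2+2K+2$, and fix a balanced switch $Z$ with positive points and size $s_3=\cO(m^6)$. Write
\[
d=D+Ks_1+ss_3+s',\qquad D=Js_2,\quad s\leq s'<s+s_2 .
\]
Then $d-D=\cO(m^{10})$. If $C$ is large enough, $J\geq s_2$ and $D-K-m\geq d-D$. Take $\cU$ from Lemma~\ref{lem:complete}. Let $\Omega,\Omega'\subset\Q^K$ be the open sets of Lemma~\ref{lem:moments} for $s$ and $s'$ points, and let $\Sigma$ contain both sets of places. Fix $\omega\in\Omega$ and $\omega'\in\Omega'$. Let $g\in\Q[y]$ have degree at most $K$ and satisfy
\[
g(0)=1,\qquad\pi_-(g)=\pi_-(\cU)+\pi_-(Z^+)\,\omega+\omega',
\]
where vectors are multiplied coordinatewise.

\emph{The lowest coefficients.} For a small rational $\eta\neq0$, let $(g_l,h_l)$, $1\leq l\leq K$, run through the pairs
\begin{equation}\label{eq:targets}
(g+\eta y^{N+h},\,h)\quad(1\leq h\leq m-1),\qquad(g+\eta y^{N+h}+\eta v,\,h)\quad((v,h)\in\mathcal L).
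\end{equation}
For all but finitely many $\eta$, the polynomials $1,g_1,\dots,g_K$ form a basis of $\cP_K$. Indeed, their span contains $\cP_N$, and the determinant of the first $m-1$ polynomials in \eqref{eq:targets} modulo $\cP_N$ is monic in $\eta$. Fix such an $\eta$.

\emph{The sets.} We make three choices in order, always avoiding the points of $\cU$ and all points used earlier.
\begin{enumerate}
\item Choose sets $B_l$ of $s'$ points with $\pi_-(B_l)=\omega'+\pi_-(g_l)-\pi_-(g)$. This is possible because $\eta$ is small.
\item Choose switches $Y_l$ of size $s_1$ with $\pi_+(Y_l)=(dh_l^a)_{a=1}^{m-2}-\pi_+(B_l)$. Take their points so large that $\xi=\sum_l\pi_-(Y_l^-)$ is small.
\item Choose a set $W$ of $s$ points with $\pi_-(Z^+)\,\pi_-(W)=\pi_-(Z^+)\,\omega-\xi$. This is possible because $\xi$ is small and the coordinates of $\pi_-(Z^+)$ are positive. By Lemma~\ref{lem:moments}, we may require the products of points of $Z^+\cup Z^-$ with points of $W$ to be distinct and to avoid all earlier points.
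\end{enumerate}
Consider all sets
\begin{equation}\label{eq:sets}
S=U\cup V_l^\pm,\qquad U\in\cU,\qquad V_l^\pm=B_l\cup Y_l^+\cup\bigcup_{l'\neq l}Y_{l'}^-\cup(Z^\pm\cdot W).
\end{equation}
Each has $d$ elements and satisfies
\[
\pi_-(S)=\pi_-(g_l),\qquad \pi_+(S)=\theta(h_l).
\]
Here $\theta_a(h)=dh^a+\theta_a(0)$, with constants $\theta_a(0)$ that do not depend on $S$. In particular, $\theta$ is admissible.

\emph{Transversality.} Let $\mathcal V$ be the span of all these $w_S$. No point lies in all the sets $V_l^\pm$. So the span of the polynomials $w_{V_l^\pm}$ contains two coprime polynomials of degree $d-D$. Since $D-K-m\geq d-D$, their products with $\cP_{D-K-m}$ span $\cP_{d-K-m}$. By Lemma~\ref{lem:complete}, $\mathcal V$ contains $y^{K+1},\dots,y^{d-m+1}$.

The same lemma shows that, for each $h\in\{1,\dots,m-1\}$, the space $\mathcal V$ contains a multiple of $y^{K+1}$ whose $m-1$ highest coefficients are those determined by $\theta(h)$. For $0\leq a\leq m-2$, its coefficient of $y^{d-a}$ is a polynomial in $h$ with leading term $(-1)^a\binom da h^a$. These $m-1$ coefficient vectors are therefore independent. Hence
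\[
\mathcal V=\operatorname{span}\{g_1,\dots,g_K,\ y^{K+1},\dots,y^d\},
\]
which is a complement to the constants in $\cP_d$. Choose $d$ of the sets \eqref{eq:sets} whose polynomials form a basis of $\mathcal V$. They form a transversal configuration $\chi$ with rational parameters.

\emph{The limit.} Fix a curve. For small $\e$, there is a unique functional $\ell'_\e$ with
\[
\ell'_\e(1)=1,\qquad\ell'_\e(y^j)=0\quad(j>K),\qquad\ell'_\e(g_lH_{\theta(h_l)})=0\quad(1\leq l\leq K).
\]
Each $w_S$ is proportional to the corresponding $g_l$ modulo $y^{K+1}$, so $\ell'_\e$ satisfies \eqref{eq:incidence}. By Lemma~\ref{lem:incidence}, $\ell_\e=\ell'_\e+\cO(\e^m)$. Subtracting the equations for the two kinds of pairs in \eqref{eq:targets} gives \eqref{eq:design}. By Proposition~\ref{prop:design}, $\chi$ realizes the $(m,d+1)$-KdV equation, and clearing denominators completes the proof.
\end{proof}

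\end{document}
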